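\documentclass{article}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\T{{\cal T}}
\newcommand\half{{\textstyle\frac12}}

\title{Galois Orbits of Weighted Plane Trees with Heavy Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weighted bicolored plane trees encode the pairs of polynomials with
prescribed root multiplicities whose difference has the least possible
degree. Pakovich and Zvonkin classified the {\em unitrees}, that is, the
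trees determined by their vertex degrees; these are defined over~$\Q$.
We take up the opposite problem of proving that trees with the same vertex
degrees are Galois conjugate.

Take an arbitrary weighted tree, give one edge more than twice the total
weight of the rest, and then make an adjacent edge sufficiently heavy.
We prove that all the trees with the resulting vertex degrees form a single
Galois orbit, except in one explicit situation where they form two orbits.
The exception is the one discovered by Kochetkov and Zapponi for trees of
diameter four. For wide classes of trees a single heavy edge suffices.
We also prove a converse to the criterion of Pakovich and Zvonkin: apart
from the trees with three edges and one further series, a tree with a
sufficiently heavy edge is defined over $\Q$ only if it is a unitree.
\end{abstract}

\tableofcontents

\section{Introduction}

The study of small differences of polynomials goes back to a question
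raised in 1965 by Birch, Chowla, Hall, and Schinzel \cite{BCHS}: how small
can the degree of $A^3-B^2$ be? Davenport \cite{Dav} gave a lower bound and
Stothers \cite{Sto} showed that it is sharp. Zannier \cite{Zan} then treated
arbitrary multiplicities. If $P$ and $Q$ are coprime monic polynomials of
degree $n$, and $PQ$ has $N$ distinct roots, then
\begin{equation}\label{eq:bound}
\deg\,(P-Q)\ \ge\ n+1-N .
\end{equation}
For prescribed multiplicities with greatest common divisor $d$, equality
can be achieved over $\C$ exactly when
\begin{equation}\label{eq:exist}
N\ \le\ n/d+1 .
\end{equation}
Applications to differences of integers \cite{BeuSte} call for extremal
pairs with rational coefficients, so one wants to know over which number
fields these pairs are defined.

Pakovich and Zvonkin \cite{PakZvo} translated the problem into the language
of dessins d'enfants. A {\em weighted tree}\/ is a bicolored plane tree with
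positive integer weights on its edges. The {\em degree}\/ of a vertex is the
total weight of its edges, and the lists of black and white degrees form the
{\em passport}. Up to an affine change of variable, extremal pairs
correspond bijectively to weighted trees, the degrees being the
multiplicities of the roots of $P$ and $Q$. The absolute Galois group
permutes the trees with a given passport. Hence a tree which is alone in its
passport, a {\em unitree}, is defined over $\Q$. The unitrees are listed in
\cite{PakZvo}. That paper and the book \cite{APZ} also exhibit many
passports which split into several Galois orbits, for combinatorial or for
Diophantine reasons. All these results bound the orbits from above. They
leave open the following question.
\begin{quote}
When do the trees with a given passport form a single Galois orbit?
In particular, when must a tree defined over $\Q$ be a unitree?
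\end{quote}

The best studied case is that of ordinary trees of diameter four. Kochetkov
conjectured, and Zapponi \cite{Zap1} proved, that a passport with distinct
petals splits when a certain product of degrees is a square; the first
example was ``Leila's flowers'' (see \cite{LanZvo}). Lower bounds for orbits
have been obtained from ramification at a prime which divides suitable sums
of degrees \cite{Zap2,Zap3,Koch}. They yield transitivity in special cases.
Already for petals of degrees $1,\ldots,1,a,b$, transitivity is stated in
\cite[Example~4.3.2]{Zap2} as a conjecture.

We answer the question for trees with heavy edges. The shape of the tree,
the number of its vertices, and the other weights are arbitrary. With two
adjacent heavy edges, the passport and the invariant of Kochetkov and
Zapponi form a complete system of Galois invariants
(Theorem~\ref{th:two}). The same holds with one heavy edge under explicit
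conditions on the remaining degrees (Theorem~\ref{th:main}). With no
conditions at all, a tree over $\Q$ with a heavy edge is a unitree or
belongs to one of two explicit families (Theorem~\ref{th:converse}).
These theorems have two limitations. The weight from which they hold is not
effective, and they say nothing about the passports of the original problem
on $A^3-B^2$, where all weights are bounded.

The weight of the heavy edge is treated as a complex parameter, so that the
trees become a fiber of a covering of a line. This covering is a
one-parameter slice of the {\em isoresidual fibration}\/ of Gendron and Tahar
\cite{GenTah}, and we borrow from them the use of flat surfaces to compute
monodromy. Our cutting of the surface is also close to the description of
polynomial vector fields in \cite{BraDia}. The slice is far from generic.
It may lie in many of the hyperplanes along which the fibration degenerates
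(see \cite{ChePra}), and it can be disconnected. Proving its connectedness
is the main part of the work. The passage to all large integer weights uses
Siegel's theorem, in the manner of Fried \cite{Fri} and M\"uller \cite{Mul}.

\medskip

Section~\ref{sec:results} contains the statements. In
Section~\ref{sec:flips} we describe the monodromy by an operation on pairs
of forests, which we call a flip. Section~\ref{sec:moves} derives some
elementary moves from flips, and Section~\ref{sec:trans} uses them to prove
transitivity. The arithmetic conclusions are drawn in
Section~\ref{sec:galois}. Open problems are collected in
Section~\ref{sec:further}.

\section{Statement of the main results}\label{sec:results}

\begin{theorem}[Two heavy edges]\label{th:two}
In a weighted tree with $N$ vertices, $\nu$ of them white, choose two
adjacent edges $e,e'$. Suppose that the weight of $e'$ is more than twice the
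total weight of the edges other than $e,e'$. Then, for all sufficiently
large weights of $e$, the trees with the same passport form a single Galois
orbit, unless the following three conditions hold:
\begin{itemize}
\item $N$ is even;
\item vertices of the same color have distinct degrees;
\item the product of all the degrees, multiplied by $(-1)^{N/2+\nu}$, is a
      square.
\end{itemize}
If they hold, there are exactly two orbits, of equal size.
\end{theorem}

When the weight of one edge varies, only the degrees of its two ends change.
We call these two vertices {\em heavy}, and the others {\em light}.

\begin{convention}[The family $\T_s$]
We fix $k\ge1$ light vertices, $p$ black and $q$ white. We denote by $m_i$
the degree of the $i$th one, taken with a minus sign if the vertex is white.
Let $M_+$ and $M_-$ be the sums of the light black and of the light white
degrees, and put
$$
c=M_+-M_-,\qquad d=\gcd(m_1,\ldots,m_k).
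$$
Adding a black vertex of degree $s$ and a white vertex of degree $s+c$ gives
a passport. The set of trees with this passport is denoted by $\T_s$.
For even $k$ we put
$$
\Delta(s)=(-1)^{k/2}\,m_1\cdots m_k\;s\,(s+c).
$$
\end{convention}

\begin{theorem}[One heavy edge]\label{th:main}
Suppose that $c\ne0$ and that, up to an exchange of colors, the light
vertices satisfy one of the following conditions:
\begin{itemize}
\item[\rm(a)] some black degree exceeds every sum of at most three white
      degrees;
\item[\rm(b)] all white degrees are equal, and some black degree is larger;
\item[\rm(c)] no non-empty subsum of $m_1+\cdots+m_k$ vanishes.
\end{itemize}
Then, for all sufficiently large $s$, the set $\T_s$ is either one Galois
orbit or the union of two orbits of equal size. If moreover
\begin{equation}\label{eq:dense}
\max(M_+,M_-)>kd ,
\end{equation}
then there are two orbits if and only if $k$ is even, the $m_i$ are
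distinct, and $\Delta(s)$ is a square.
\end{theorem}

An ordinary tree of diameter four has {\em type}\/ $(a_0,\ldots,a_k)$ if
these are the degrees of the neighbors of its center.

\begin{corollary}[Diameter four]\label{cor:four}
Fix $a_1,\ldots,a_k$. For all sufficiently large $a_0$, the trees of type
$(a_0,\ldots,a_k)$ form a single Galois orbit, unless $4\mid k$, the $a_i$
are distinct, and $a_0\cdots a_k\,(a_0+\cdots+a_k)$ is a square. In that
case they form two orbits.
\end{corollary}

In particular, the conjecture on the type $(1,\ldots,1,a,b)$ holds for any
number of petals, any $a$, and all but finitely many $b$.

\begin{theorem}[Converse of the unitree criterion]\label{th:converse}
Let the light vertices be arbitrary, and let $s$ be sufficiently large.
If a tree of $\T_s$ is defined over\/ $\Q$, then either it is a unitree, or
$|\T_s|=2$. In the latter case either $k=2$, or the light vertices consist
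of one vertex of degree $2a$ and of vertices of the other color which all
have degree $a$.
\end{theorem}

\section{From trees through flat surfaces to flips}\label{sec:flips}

\subsection{A curve of trees}

Put $x_0=0$, $x_{k+1}=1$, $m_0=s$, $m_{k+1}=-s-c$, and
$F=P/Q=\prod_{i=0}^{k+1}(x-x_i)^{m_i}$. Equality in \eqref{eq:bound} means
that $\log F=O(x^{-k-1})$ at infinity, that is,
\begin{equation}\label{eq:system}
\sum_{i=0}^{k+1}m_ix_i^{\,j}=0,\qquad j=1,\ldots,k .
\end{equation}
Let $X$ be the curve over $\Q$ formed by the solutions $(s,x_1,\ldots,x_k)$
with $x_0,\ldots,x_{k+1}$ distinct. The Jacobian of \eqref{eq:system} with
respect to $x_1,\ldots,x_k$ is a non-zero multiple of a Vandermonde
determinant, so the projection of $X$ to the $s$-line is \'etale. The group
$H$ of permutations of the light vertices which preserve the $m_i$ acts
freely on $X$. Put $Y=X/H$.

For a large integer $s$, the two heavy vertices are distinguished by their
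degrees, and placing them at $0$ and $1$ fixes the coordinate. Hence the
fiber of $Y$ over $s$ is $\T_s$, with its Galois action. The fiber of $X$
consists of the same trees with labeled light vertices.

The next lemma is the form which the invariant of Kochetkov and Zapponi
takes here.

\begin{lemma}[Square root]\label{lem:root}
For even $k$ there is a regular function $\eta$ on $X$, defined over\/ $\Q$,
such that $\eta^2=\Delta(s)$. Every transposition in $H$ changes its sign.
\end{lemma}

\paragraph{Proof.} By \eqref{eq:system},
$\sum m_i/(x-x_i)=\kappa/\prod(x-x_i)$ with $\kappa\ne0$. Comparing residues
gives $m_i\prod_{j\ne i}(x_i-x_j)=\kappa$. Multiply these $k+2$ equalities,
and take $\eta=\kappa^{(k+2)/2}/\prod_{i<j}(x_i-x_j)$.
\hfill$\Box$

\subsection{States and flips}

\begin{definition}[Branch, state]
A {\em branch}\/ $v[C]$ is a light vertex $v$ together with a list $C$,
possibly empty, of branches of the other color, called its {\em children}.
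Its {\em length}\/ is $\deg v-|C|$, where $|C|$ is the sum of the lengths in
$C$, and it is required to be positive. The color of the branch is that
of $v$. A {\em state}\/ $(U;D)$ consists of a list $U$ of black branches and
a list $D$ of white ones, which together use each light vertex once.
We call $U$ and $D$ the {\em rows}. The {\em mirror image}\/ of a list or of a
state, denoted by a star, is obtained by reversing all lists at all levels.
\end{definition}

We always have $|U|-|D|=c$. States are labeled unless we call them
{\em unlabeled}, which means considered modulo $H$. For $s>M_-$ the heavy
vertices must be adjacent. Reading the branches counterclockwise around the
white and the black end of the heavy edge then identifies labeled trees with
states.

\begin{definition}[Flip]\label{def:flip}
Let $\theta\in\half+\Z$. Lay out the branches of $D$ as consecutive segments
of their respective lengths, from left to right, on $[0,|D|]$. Lay out those
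of $U$ from right to left on $[\theta-|U|,\theta]$. (An empty row occupies a
point.) A branch is {\em outer}\/ if it misses the interval occupied by the
other row, {\em covered}\/ if it lies inside one segment of that row, and
{\em active}\/ otherwise. The outer branches form a left block and a right
block, possibly empty. The {\em flip}\/ at $\theta$ does the following.
\begin{itemize}
\item It replaces each outer block by its mirror image.
\item It replaces each active branch $v[C]$ by $v[K^*]$, where $K$ is the
      list of branches covered by it, and puts $C^*$ in the place of $K$.
\end{itemize}
If $K$ is empty, its place is the unique division point or endpoint of the
other row lying in the active segment. The flip is {\em inner}\/ if $\theta$
lies between $|U|$ and $|D|$.
\end{definition}

The flip at a negative $\theta$ is the mirror image.

\subsection{Monodromy}

Let $\Sigma=\Z\cap[-M_+,M_-]$, and let $\Gamma$ be the fundamental group of
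$\C\setminus\Sigma$ with a large integer as base point. For
$\sigma\in\half+\Z$, let $\lambda_\sigma$ be the loop which goes to $\sigma$
through the lower half-plane and returns through the upper one. These loops
generate $\Gamma$.

\begin{proposition}[Monodromy by flips]\label{prop:mono}
Over\/ $\C\setminus\Sigma$ the curve $X$ is a finite covering, with trivial
monodromy around infinity. The loop $\lambda_\sigma$ acts on a state $(U;D)$
as the flip at $\theta=|D|-\sigma$ followed by the mirror image.
\end{proposition}

\paragraph{Proof.} Fix a state, let $s\notin\Sigma$ and
${\rm Im}\,s\le0$, and put $\theta=|D|-s$. In the $z$-plane take the
trapezoid with vertices $0$, $|D|$, $\theta$, $\theta-|U|$, and divide its
horizontal sides as in Definition~\ref{def:flip}. For each light vertex take
a half-infinite cylinder whose circumference is the degree of the vertex.
Divide its boundary, counterclockwise around the end of the cylinder, into a
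segment for the branch itself followed by segments for its children.
Glue the first segment to the corresponding segment of the parent cylinder,
or of the trapezoid if there is no parent. Finally, attach a half-infinite
cylinder along each lateral side of the trapezoid.

All the division points become one point, and the result is a sphere with
$k+2$ punctures. The form $2\pi i\,dz$ has a single zero, and simple poles
with residues $m_0,\ldots,m_{k+1}$. The right lateral side gives $m_0$, and
the left one gives $m_{k+1}$. Placing the zero at infinity and the heavy
poles at $0$ and $1$, we obtain a point of $X$ over $s$.

For real $s$ the trapezoid is flat, and the cylinders are glued directly to
one another according to a plane tree with positive real weights. The active
branches give the interior vertices of the path between the heavy vertices.
At each of them, the children hang on one side of the path and the covered
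branches on the other. The outer blocks hang at the ends of the path.
For a large integer $s$ this is the tree encoded by the state. It is also
the tree of $F=e^{2\pi iz}$, whose dessin is $F^{-1}([-\infty,0])$.

Our point of $X$ depends continuously on $s$, including at real
$s\notin\Sigma$. Indeed, near such a value all division points have distinct
abscissas. Join two of them whenever they are consecutive in abscissa and
lie on opposite sides. This cuts the trapezoid into pieces, one for each
vertex of the path, and we add each piece to the corresponding cylinder.
The surface is now glued, by a fixed pattern, from cylinders bounded by
broken lines whose sides vary continuously and do not vanish.

Thus each state defines a continuous section of $X$ over the closed lower
half-plane minus $\Sigma$. These sections are disjoint, because $X$ is
\'etale and they differ at large integers. There they exhaust the fiber, so
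their number is the degree of $X$ over the line. Complex conjugation gives
the sections over the upper half-plane. Hence $X$ is a finite covering of
$\C\setminus\Sigma$.

At $s=\sigma$, conjugation replaces the plane tree by its mirror image. This
exchanges the two sides of the path and reverses all lists, which is the
flip at $|D|-\sigma$. At the base point, conjugation is the mirror image of
states. This gives the action of $\lambda_\sigma$. For $\sigma<-M_+$ all
branches are outer, so the action is trivial.
\hfill$\Box$

\bigskip

For fixed $\sigma$ the flip is an involution. It follows that states
connected by an even number of flips lie in the same $\Gamma$-orbit. We
write $S\sim S'$ for states in the same $\Gamma$-orbit. Let $\Gamma_0$ be the
subgroup of loops which preserve $\sqrt{s(s+c)}$, and write $S\approx S'$
for states in the same $\Gamma_0$-orbit. The loop $\lambda_\sigma$ lies
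outside $\Gamma_0$ exactly when its flip is inner. So an even number of
non-inner flips gives $S\approx S'$.

\begin{example}[Two trees]
For $(m_1,m_2)=(2,-1)$ the states are $(2;1)$ and $(2[1];\varnothing)$, and
only the inner flip exchanges them. Accordingly, solving \eqref{eq:system}
gives the field $\Q(\sqrt{2s(s+1)})$. Both trees are rational for
$s=8,49,288,\ldots$, so the exception $k=2$ in Theorem~\ref{th:converse} is
needed.
\end{example}

\section{Elementary moves}\label{sec:moves}

A branch without children is called a {\em letter}. In inequalities a letter
stands for its degree. A state consisting of letters is {\em flat}. Capital
letters denote lists, which may be empty. Every move below remains valid
after exchanging the colors, and after taking mirror images.

If $|K|$ is less than the length of $v[C]$, the flip at $|K|+\half$ is not
inner, and it reads
\begin{equation}\label{eq:basic}
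(v[C],A;\ K,w[E],B)\ \longmapsto\ (E^*,v[K^*],A^*;\ C^*,w,B^*).
\end{equation}
Taking $K$ empty and then passing to the mirror image, we get
\begin{equation}\label{eq:rot}
(v[C],A;\ w[E],B)\ \approx\ (A,v,E;\ B,w,C).
\end{equation}
On flat states this is a simultaneous cyclic shift of the two rows, which we
call the {\em rotation}.

\begin{lemma}[Flattening]\label{lem:flat}
Every state is $\sim$-equivalent to a flat one. If both its rows are
non-empty, it is $\approx$-equivalent to a flat one.
\end{lemma}

\paragraph{Proof.} If both rows are non-empty, iterate \eqref{eq:rot}.
Every branch eventually comes to the front and loses its children, and no
branch acquires any. If one row is empty and the state is not flat, first
make a flip in which a branch with children is active, and take the mirror
image.
\hfill$\Box$

\begin{lemma}[Moves on flat states]\label{lem:moves}
For flat states we have
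\begin{align}
(v,A;\,x,K,y,B,z,L)&\approx(v,A;\,y,K,z,B,x,L)
   &&\text{if } x+|K|+y+|L|<v, \tag{M1}\\
(v,u,A;\,x,K,t,B)&\approx(u,v,A;\,t,K,x,B)
   &&\text{if } 0\le v-x-|K|<t, \tag{M2}\\
(v,u,A;\,x,y,K,t,B)&\approx(u,v,A;\,y,x,K,t,B)
   &&\text{if } 0<v-x-y-|K|<t, \tag{M3}\\
(v,u,A;\,x,K)&\sim(u,v,A;\,x,K)
   &&\text{if } x+|K|\le v. \tag{M4}
\end{align}
\end{lemma}

\paragraph{Proof.} (M1) Apply \eqref{eq:basic} twice, covering first $(x,K)$
and then $(y,L^*)$. This gives in turn
$$
(v[K^*,x],A^*;\ y,L^*,z,B^*),\qquad (v[L,y],A;\ x,K,z,B).
$$
Now \eqref{eq:rot} gives $(A,v;\,K,z,B,x,L,y)$, and we rotate back.

(M2) In the flip at $v+\half$ the active letters are $u,x,v,t$, and $v$
covers $K$. The flip is not inner, and its result is
$(v[K^*],u,A^*;\,x,t,B^*)$. The flip at $\half$ turns this into
$(v,A,u;\,K,x,B,t)$, and we rotate back.

(M3) Applying (M2) and rotating gives $(v,A,u;\,y,K,x,B,t)$. By (M1) we pass
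to $(v,A,u;\,x,K,t,B,y)$, and we rotate back.

(M4) Repeat the proof of (M2) with $t$ and $B$ omitted. This time the first
flip is inner.
\hfill$\Box$

\begin{lemma}[A single transposition]\label{lem:single}
Let $(U;D)=(v,A;\,x,B,y)$, where $v,x,y$ are letters and $y<v$. Suppose that
no non-empty initial part of\/ $U$ has the same length as a final part of
$D$. Then $(U;D)\sim(v,A;\,y,B,x)$.
\end{lemma}

\paragraph{Proof.} Compare the flip of $(U;D)$ at $|D|-\half$ with the flip
of $S=(v[y],A;\,x,B)$ at $|D|-y+\half$. The left ends of the black segments
in the two pictures differ by a shift by $1$. By hypothesis, this shift
crosses no division point or endpoint of the white row. So the flips act in
the same way on everything except possibly $y$. In the first picture $y$ is
active and stays last. In the second it is released as the last letter.
The two results therefore coincide, and $(U;D)\sim S$. Finally,
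\eqref{eq:rot} sends both $S$ and $(v,A;\,y,B,x)$ to $(A,v;\,B,x,y)$.
\hfill$\Box$

\begin{lemma}[An inner flip]\label{lem:inner}
Suppose that $c\ne0$, that $p,q\ge1$, and that the color with the larger sum
of light degrees has at least two light vertices. Then some loop outside
$\Gamma_0$ sends a flat state to a flat state.
\end{lemma}

\paragraph{Proof.} In a flat state, place the shorter row inside the longer
one so that it contains a division point of the latter. Both rows then have
an active letter, so both remain non-empty after this inner flip. Take the
mirror image and apply Lemma~\ref{lem:flat}.
\hfill$\Box$

\section{Transitivity}\label{sec:trans}

\begin{proposition}[Connectedness]\label{prop:trans}
Suppose that $c\ne0$ and that one of the conditions\/ {\rm(a), (b), (c)}
holds. Then at least one of the following is true:
\begin{itemize}
\item[\rm(I)] $\Gamma$ is transitive on labeled states;
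\item[\rm(II)] $\Gamma_0$ is transitive on unlabeled states.
\end{itemize}
\end{proposition}

By Lemma~\ref{lem:flat}, to prove (I) it is enough to connect the flat
states. To prove (II) under the hypotheses of Lemma~\ref{lem:inner}, it is
enough to show that all unlabeled flat states are $\approx$-equivalent.
Indeed, $\Gamma$ is then transitive on unlabeled states. If its subgroup
$\Gamma_0$ of index two had two orbits, the loop of Lemma~\ref{lem:inner}
would exchange them, and both would contain flat states.

Until Section~\ref{sec:nonres} we assume (a) or (b). We fix a black letter
$b$ of the largest degree; it is larger than every white letter. The plan is
to order the black row first, ignoring what happens to the white one, and
then to order the white row with the help of $b$.

\subsection{At most one white letter}

If the white row is empty and $v$ is a letter, the flip at $|A|+\half$ and
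the mirror image give
$$
(A,v,A';\varnothing)\ \sim\ (A',v,A;\varnothing).
$$
With $A$ empty, this carries a letter from one end of the row to the other.
With $A$ a single letter, it carries two letters to the other end and
transposes them. Hence, if all branches after the first one are letters, we
can permute these letters arbitrarily.

For $q=0$ this proves (I). For $q=1$, rotate a flat state to the form
$(b,A;\,x)$. One flip turns it into $(b[x],A^*;\varnothing)$, where the order
of $A^*$ can be changed at will. So (I) holds again. From now on $q\ge2$.

\subsection{Ordering the black row}

Fix an ordering $U_0$ of the black letters which starts with $b$.

\begin{lemma}[Black row]\label{lem:black}
Every flat state is $\sim$-equivalent to a flat state with black row $U_0$.
If $b<M_-$, the same holds for $\approx$.
\end{lemma}

\paragraph{Proof.} Using rotations, we regard the black row as cyclic.
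By (M2) or (M4), the letter $b$ can always be exchanged with its successor.
So it suffices to transpose two letters $a,a'$ which are consecutive once
$b$ is deleted. Move $b$ and rotate so that the row begins with $a,a',b$.
Let $x$ be the first white letter.

If $x\le a$, then (M2) or (M4) exchanges $a$ and $a'$. If $x>a$, apply (M2)
with the colors exchanged. For $x<a+a'$ it exchanges $a$ and $a'$.
Otherwise, since $x<b$, it replaces $a,a',b$ by $b,a',a$. When $b<M_-$, the
move (M4) is never used.
\hfill$\Box$

\subsection{The case $b\ge M_-$}

When $b$ comes first, the inequality in (M1) always holds. So we can perform
any even permutation of the white row without changing $U_0$. For (I) it
remains to find one odd permutation of the white row. If $b>M_-$, it is
provided by Lemma~\ref{lem:single}. Let $b=M_-$; then $p\ge2$, since $c\ne0$.

Suppose that there is a black letter $v<b$. Choose $U_0$ ending with $v$,
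and rotate back, so that the black row begins with $v,b$. The move (M2), for
one color or the other, exchanges $v$ with $b$ and transposes two white
letters. Then (M4) restores the black row, and (I) follows.

Suppose now that all black degrees equal $b$. If the white degrees are also
equal, there is only one unlabeled flat state, and (II) holds. Otherwise (a)
holds, so $q\ge4$. By \eqref{eq:basic} and the mirror image,
$$
(v,b,A;\ w,y,x,B)\ \approx\ (b,A,v[w];\ x,B,y).
$$
On the right the white row is shorter than $b$, so Lemma~\ref{lem:single}
exchanges $x$ and $y$. Going back, we have transposed $x$ and $y$ on the
left. This proves (I).

\subsection{The case $b<M_-$}

Here Lemma~\ref{lem:inner} applies. If all white degrees are equal,
Lemma~\ref{lem:black} gives (II). So assume that they are not. Then (a)
holds and $q\ge4$.

Consider flat states whose black row begins with $b$, and write the white
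row as $w_1,\ldots,w_q$, with indices modulo $q$. By (a), the move (M1) with
$K$ empty and at most one letter in $L$ is always allowed. It gives
$3$-cycles on the positions $0,1,2$ and on the positions $-1,1,2$. Therefore
\begin{equation}\label{eq:A4}
\mbox{every even permutation of the white positions $-1,0,1,2$ preserves
the $\approx$-class.}
\end{equation}
We want to move this window along the row. The move (M3) would do so, but it
fails when $b$ is exactly a sum of consecutive white letters. The next lemma
gets around this obstacle.

\begin{lemma}[One step]\label{lem:step}
If the degrees of $w_0,w_1,w_2$ are not all equal, then
$$
(b,u,A;\ w_1,w_2,w_3,\ldots,w_q)\ \approx\ (u,b,A;\ w_2,w_1,w_3,\ldots,w_q).
$$
\end{lemma}

\paragraph{Proof.} By \eqref{eq:A4} we may permute the positions $0,1,2$
cyclically on the left. We may also do so on the right, by rotating once and
applying \eqref{eq:A4}. It is thus enough to start from any cyclic
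arrangement of these three letters, and to exchange $b$ with $u$ while
performing any odd permutation of the three.

Let $j$ be the largest index with $w_1+\cdots+w_j\le b$; then $3\le j<q$.
If the inequality is strict, (M3) does what we need. If $j=q-1$, so does
(M2). We may therefore assume that, for each of the three arrangements,
equality holds and $j<q-1$.

Choose an arrangement $(w_0,w_1,w_2)=(e,x,y)$ in which $e$ is smallest. Take
the index $j$ for this arrangement, and put $t=w_{j+1}$. In the arrangement
with the larger of $x,y$ in position $0$, the first $j$ letters fall short
of $b$ by $\max(x,y)-e>0$. By our assumption, the following letters make up
this difference exactly. Hence $t\le\max(x,y)-e$, and so
\begin{equation}\label{eq:slack}
e+w_3+\cdots+w_j+t\ <\ x+y+w_3+\cdots+w_j\ =\ b .
\end{equation}
Now change the letters in the positions $0,1,2,j+1$ as follows:
$$
(e,x,y,t)\ \to\ (e,t,y,x)\ \to\ (y,e,t,x)\ \to\ (y,x,e,t).
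$$
The first arrow is (M2), which also exchanges $b$ and $u$. The second is a
cyclic permutation of the positions $0,1,2$. The third, read backwards and
after one rotation, is (M1) with $v=b$, $K=(w_3,\ldots,w_j)$, and $L$ empty;
it is allowed by \eqref{eq:slack}. Altogether, $e$ and $y$ have been
transposed.
\hfill$\Box$

\begin{lemma}[White row]\label{lem:white}
Call a flat state\/ {\em normal} if its black row is $U_0$ and $w_0,w_1$ have
different degrees. Every flat state is $\approx$-equivalent to a normal one.
Two normal states which differ by an even permutation are
$\approx$-equivalent.
\end{lemma}

\paragraph{Proof.} For $p=1$ the rotation shifts the white row alone, and
both assertions follow from \eqref{eq:A4}. Let $p\ge2$. If $g$ and $h$ have
different degrees, Lemma~\ref{lem:step}, \eqref{eq:A4}, and one rotation give
the move
$$
\tau:\quad (b,u,A;\ h,y,B,g)\ \approx\ (b,A,u;\ g,B,y,h).
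$$
It is a fixed permutation of positions, and it can be iterated.

Start from a state with black row $U_0$. Apply (M2) followed by a rotation
repeatedly, until $w_0,w_1,w_2$ are not all of the same degree. This must
happen. Otherwise each application of (M2) would exchange two letters of
equal degree, the row of degrees would merely be shifted, and all white
degrees would be equal. By \eqref{eq:A4} we can now make the degrees of
$w_0$ and $w_1$ different. The black letters other than $b$ have only been
shifted cyclically, so a power of $\tau$ restores $U_0$. This proves the
first assertion.

On normal states, \eqref{eq:A4} allows the permutation $(0\ 1)(q-1\ \,2)$.
Its conjugates by powers of $\tau$ fix the black row and include
$(0\ 1)(i\ \,i+1)$ for $2\le i\le q-2$. These generate all even permutations
preserving $\{0,1\}$. In particular, any letter outside the pair
$\{w_0,w_1\}$ can be brought to position $2$. By \eqref{eq:A4} it can then
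replace either member of the pair, and the state stays normal if the new
pair has different degrees. Any two pairs with different degrees are linked
by such replacements. All the permutations used are even, and the second
assertion follows.
\hfill$\Box$

\bigskip

If two white letters have the same degree, then any two unlabeled normal
states differ by an even permutation, and (II) holds.

Suppose that the white degrees are distinct. Then every flat state with
black row $U_0$ is normal, and the labeled flat states form at most two
$\approx$-classes. We show that they form one $\sim$-class, which is (I).

If $k$ is odd, the rotation and $\tau$ are odd permutations of the $k$
letters. The $p$th power of the rotation and the $(p-1)$th power of $\tau$
both fix the black row. One of the exponents is odd, and it gives an odd
permutation of the white row.

If $k$ is even, use Lemma~\ref{lem:root}. The value of $\eta/\sqrt{s(s+c)}$
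at a state is preserved by $\Gamma_0$ and changes sign under every other
loop. Hence the two flat states of Lemma~\ref{lem:inner} lie in different
$\approx$-classes, while they are $\sim$-equivalent.

\subsection{No vanishing subsums}\label{sec:nonres}

Finally, assume (c). We may suppose that (a) fails for both colors, so that
every letter is smaller than the sum of the letters of the other color.
The hypothesis on lengths in Lemma~\ref{lem:single} holds for every flat
state. If $p=1$, this lemma and the rotation give all adjacent
transpositions of the white row. The case $q=1$ is symmetric.

Let $p,q\ge2$, and consider a flat state $(v,u,A;\,x,y,B)$. By (c), one of
the moves (M2) and (M3), for one of the colors, performs the two
transpositions $(v\,u)$ and $(x\,y)$ simultaneously. Next, rotate the
original state to $(u,A,v;\,y,B,x)$. If $x<u$, Lemma~\ref{lem:single} performs
$(x\,y)$ alone. If $x>u$, its mirror image with the colors exchanged performs
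$(v\,u)$ alone. So each of the two transpositions is available separately.
With rotations we get all adjacent transpositions in both rows, and (I)
holds.

Proposition~\ref{prop:trans} is proved.
\hfill$\Box$

\section{Galois action}\label{sec:galois}

\subsection{Integer values of the parameter}

We use Siegel's theorem in the following form \cite[Chapter~7]{Ser}. Suppose
that a non-constant function on a smooth projective geometrically
irreducible curve over $\Q$ takes integer values at infinitely many rational
points. Then the curve has genus zero, and the function has at most two
geometric poles.

Let $\Omega$ be the splitting field over $\Q(s)$ of the generic fiber of $Y$,
and let $G$ be its Galois group. The group $G$ permutes the unlabeled states
and contains the image of $\Gamma$. For a large integer $s_0$, the absolute
Galois group acts on $\T_{s_0}$ through a decomposition group
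$G_{s_0}\le G$, which is defined up to conjugacy.

\begin{lemma}[Index at most two]\label{lem:siegel}
For all sufficiently large integers $s_0$, either $G_{s_0}=G$, or the fixed
field of $G_{s_0}$ is\/ $\Q(s,\sqrt{f(s)})$, where $f\in\Q[s]$ is a quadratic
polynomial with distinct roots in $\Sigma$ and $f(s_0)$ is a square.
\end{lemma}

\paragraph{Proof.} It suffices to consider a subgroup $G'$ which occurs for
infinitely many $s_0$. The curve with function field $\Omega^{G'}$ has a
rational point over each of them, so it is geometrically irreducible.
By Siegel's theorem it has genus zero and at most two points over infinity.
By Proposition~\ref{prop:mono} it is unramified there. Hence its degree over
the line is at most two. A double covering of genus zero has two branch
points, and here they lie in $\Sigma$.
\hfill$\Box$

\subsection{Proof of Theorem \ref{th:main}}

By Proposition~\ref{prop:trans}, the curve $Y$ is geometrically irreducible
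and $G$ is transitive. A subgroup of index two is either transitive or has
two orbits of equal size. This proves the first assertion.

Suppose that $k$ is even, the $m_i$ are distinct, and $\Delta(s_0)$ is a
square. Then $Y=X$. The function $\eta$ takes the two rational values
$\pm\sqrt{\Delta(s_0)}$ on the fiber, so there are two orbits.

Conversely, assume \eqref{eq:dense}, and suppose that there are two orbits
for a large $s_0$. Then $G_{s_0}$ has index two and contains the stabilizer
of a state. So $\sqrt f\in\Q(Y)\subset\Q(X')$ for every component $X'$
of $X$, with $f$ as in Lemma~\ref{lem:siegel}. Thus all ramification indices
of the completed curve $X$ over the roots of $f$ are even.

Let $\sigma\ne0,-c$ be an integer. Consider the passport with signed degrees
$\sigma,m_1,\ldots,m_k,-\sigma-c$. It has $k+2$ vertices, its total weight
exceeds $kd$, and the greatest common divisor of its degrees is at most $d$.
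So it satisfies \eqref{eq:exist}, and $X$ has a point over $\sigma$. This
point is unramified. Hence $f$ is a constant multiple of $s(s+c)$.

Next we show that $k$ is even. The passport $m_1,\ldots,m_k,-c$ also
satisfies \eqref{eq:exist}. Since \eqref{eq:system} is invariant under affine
maps, we may use a coordinate in which $x_{k+1}=0$ and $x_1=1$. Put
$x_0=1/t$ and $s=ut^k$. The system becomes
$$
\sum_{i=1}^k m_ix_i^{\,j}+u\,t^{k-j}=0,\qquad j=1,\ldots,k .
$$
At $t=0$, a tree with the above passport solves the first $k-1$ equations.
The last equation determines $u$, and $u\ne0$ because $x_1,\ldots,x_k$ are
distinct and non-zero. The Jacobian with respect to $x_2,\ldots,x_k,u$ does
not vanish. So the solution extends holomorphically in $t$, with $s$
vanishing to order $k$. Therefore some ramification index over $s=0$
divides $k$, and $k$ must be even.

Since $\sqrt f$ is a function on $Y$, the group $\Gamma_0$ is not transitive
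on unlabeled states. Hence (I) holds, and $X$ is geometrically irreducible.
The function $\eta/\sqrt f\in\Q(X)$ has a constant square, so it is a rational
number. It follows that $\Delta(s_0)$ is a square, and that $\eta$ is
$H$-invariant. By Lemma~\ref{lem:root}, the $m_i$ are distinct.
\hfill$\Box$

\subsection{Proofs of Theorem \ref{th:two} and Corollary \ref{cor:four}}

In Theorem~\ref{th:two} we may assume that the common end of $e$ and $e'$ is
white. We may also assume $k=N-2\ge2$, since for $k=1$ there is only one
tree. Let $t$ be the weight of $e'$, and let $w$ be the total weight of the
$k-1$ edges other than $e,e'$. The black end of $e'$ is a light vertex of
degree at least $t$, while $M_-\le w$. This gives (a) and $c>0$. The weight of
an edge other than $e$ is the length of a branch, hence a multiple of $d$.
So $M_+\ge t>2w\ge2(k-1)d\ge kd$, and Theorem~\ref{th:main} applies.

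The polynomial of a tree of type $(a_0,\ldots,a_k)$ can be written as
$\prod(1-x_iz)^{a_i}=1+O(z^{k+1})$. The substitution $z=1/x$ identifies these
trees, together with their Galois action, with the weighted stars whose
leaves have degrees $a_0,\ldots,a_k$. Take $s=a_0$. All light vertices are
black, so (a) holds. Condition \eqref{eq:dense} holds unless
$a_1=\cdots=a_k$, and then there is only one tree. Finally, $\Delta(s)$ is
positive exactly when $4\mid k$.
\hfill$\Box$

\subsection{Proof of Theorem \ref{th:converse}}

By Lemma~\ref{lem:siegel}, a rational tree gives a $\Gamma$-orbit of at most
two unlabeled states. This orbit contains a flat state $S$.

Suppose first that both colors occur and that the degrees in some row are
not all equal. Then $S$ and its rotation are different, and we claim that
the orbit also contains a non-flat state. If in some rotation of $S$ the two
first letters have different degrees, a flip makes the smaller one a child
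of the larger. If not, then in some rotation both rows begin with the same
degrees $a<a'$, and in the flip at $2a+\half$ the letters $a$ are covered.
In either case the mirror image of the result is a third state of the orbit,
a contradiction.

So either only one color occurs, or there is a single unlabeled flat state.
By Proposition~\ref{prop:trans} or Lemma~\ref{lem:flat}, respectively,
$\Gamma$ is transitive on unlabeled states. Hence $|\T_s|\le2$.

Let $|\T_s|=2$. With one color, the states are the arrangements of the
degrees, so $k=2$. With two colors, let $b$ and $a$ be the black and the
white degree. If $b=a$, there is only one state, so we may assume $b>a$.
There are $p$ states in which one black letter has one child and no other
vertex has any; hence $p=1$. If $q\ge2$ and $b\ne2a$, then either $b[a,a]$ or
$a[b[a]]$ is a branch, and it gives a third state. Thus $k=2$ or $b=2a$.
\hfill$\Box$

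\section{Further questions}\label{sec:further}

\paragraph{Ends of equal degree.} For $c=0$ another invariant appears.
If the black and white light degrees coincide, the trees satisfying
$F(1-x)=1/F(x)$ form a Galois-stable subset of $\T_s$. For light degrees
$1,2$ of each color, it contains three of the eleven trees. We do not have a
classification of the orbits for $c=0$.

\paragraph{The remaining passports.} We know of no example with $c\ne0$ in
which $Y$ is disconnected, but our proof needs one of the conditions (a),
(b), (c). By Proposition~\ref{prop:mono}, removing them is a purely
combinatorial problem about flips.

\paragraph{How heavy is heavy?} Siegel's theorem gives no bound for the last
exceptional value of $s$. An explicit bound, even for stars, would reduce
the conjecture on the type $(1,\ldots,1,a,b)$ to a finite computation for
each $a$ and each number of petals.

\end{document}
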